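\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Empty}[Theorem]{}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calF}{\mathscr{F}}
\newcommand{\calG}{\mathscr{G}}
\newcommand{\calH}{\mathscr{H}}
\newcommand{\calL}{\mathscr{L}}
\newcommand{\calR}{\mathscr{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\var{\phi}}
\renewcommand{\vphi}{\varphi}
\DeclareMathOperator{\rmdiv}{div}
\DeclareMathOperator{\rmdist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

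\begin{document}

\title[Accessibility without ergodicity]{Accessibility without ergodicity\\ for absolutely continuous foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given integers $d_1,d_2\geq 1$ and $c\geq 2$, we construct two absolutely continuous foliations of $\T^{d_1+d_2+c}$, of dimensions $d_1$ and $d_2$, such that any two points are joined by a path along their leaves, although some set of measure $\frac12$ is essentially saturated for both. The first foliation is $C^\infty$. The second has $C^\infty$ leaves, and its tangent field is H\"older continuous of every exponent less than $1$. Thus, absolute continuity does not suffice to extend Hopf's argument from transverse foliations to accessible ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Foreword}

Call a measurable set \emph{essentially saturated} for a foliation if it differs by a null set from a union of leaves. Call a pair of foliations \emph{ergodic} if every set that is essentially saturated for each of them is null or conull. By Fubini's theorem, the horizontal and vertical foliations of the square form an ergodic pair. This remark is the last step in Hopf's proof of ergodicity of geodesic flows \cite{HOP}. Anosov \cite{ANO} extended it to transverse foliations of complementary dimensions that are merely absolutely continuous. Without absolute continuity Fubini's theorem itself breaks down, as Katok's example shows \cite{MIL}.

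Suppose now that the two tangent fields are independent but leave out $c\geq1$ dimensions; we refer to $c$ as the \emph{corank}. The natural substitute for transversality is \emph{accessibility}: Any two points are joined by a path made of finitely many arcs, each in a leaf of one of the foliations. Accessibility rules out proper nonempty sets that are exactly saturated for both foliations. It says nothing, at first sight, about sets that are saturated up to two different null sets. For the orbit foliations of Lipschitzian vector fields, Lebesgue density points close this gap. The stable and unstable foliations of a smooth partially hyperbolic diffeomorphism are not that regular. They do have smooth leaves and H\"older continuous tangent fields, and they are absolutely continuous \cite{BRI.PES}. One is led to the following problem.

\smallskip
\emph{Is every accessible pair of absolutely continuous foliations ergodic? Is it so, at least, if the leaves are smooth, the tangent fields are H\"older continuous, and the holonomies have continuous Jacobians?}
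\smallskip

An affirmative answer would prove, for all accessible systems, the conjecture of Pugh and Shub \cite{PUG.SHU.97,PUG.SHU.00} that a $C^2$ volume preserving, partially hyperbolic, essentially accessible diffeomorphism is ergodic. The problem is implicit in the work on that conjecture. Brin and Pesin \cite{BRI.PES} obtained ergodicity under hypotheses that include a Lipschitzian center foliation. Grayson, Pugh, and Shub \cite{GPS,PUG.SHU.00} replaced balls, in the definition of density points, with sets built from the dynamics. Burns and Wilkinson \cite{BUR.WIL} carried this method through under the sole extra hypothesis of center bunching, which is automatic when $c=1$; see also \cite{HHU}, and \cite{ABW} for a nonuniform version. Each of these proofs uses the diffeomorphism in order to dispose of the null sets. We know of no earlier result deciding whether the foliations alone would do.

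We show that the answer to both questions is no.

\smallskip
\emph{There are two everywhere independent vector fields $X$ and $Y$ on $\T^4$, with volume preserving flows and smooth orbits, whose orbit foliations are absolutely continuous and accessible, but not ergodic. The field $X$ is $C^\infty$, and $Y$ is H\"older continuous of every exponent less than $1$.}
\smallskip

\noindent Neither the exponent nor the dimension can be improved: The statement becomes false if $Y$ is required to be Lipschitzian, or if $\T^4$ is replaced with $\T^3$. Our foliations are not obtained from a diffeomorphism, and we do not claim that their holonomies are H\"older continuous. We therefore do not decide the conjecture of Pugh and Shub. We show that it cannot be deduced from the properties listed in the problem.

The construction works for leaves of all dimensions and for every corank $c\geq2$, that is, whenever center bunching is a restriction.

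\section{Sketch of proof}

Write $(s,u,p)$ for a point of $\T\times\T\times\T^2$ and consider first the smooth fields
\begin{equation}\label{eq.model}
X=\partial_s+\gamma(u)\cdot\partial_p,\qquad Y=\partial_u,
\end{equation}
where $\gamma:\T\to\R^2$ is a closed curve. Following $X$ for a time $\tau$, then $Y$ from $u$ to $u'$, then $X$ and $Y$ backwards, one translates $p$ by $\tau(\gamma(u)-\gamma(u'))$. Suppose that $\gamma$ is a staircase. Over a horizontal step these loops produce horizontal translations only, and they preserve every set of horizontal stripes $\T\times B$. Over a vertical step they preserve every set of vertical stripes $B'\times\T$. Two adjacent steps suffice for accessibility. They also suffice for ergodicity, because no nontrivial set consists of stripes of both kinds.

We shall modify $Y$ between adjacent steps, so that its flow carries horizontal stripes onto vertical ones. Accessibility survives for a topological reason: The image of a vertical circle under a homeomorphism isotopic to the identity still meets every horizontal circle. Everything thus rests on the following planar statement, proved in \ref{thm.planar}.

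\begin{Theorem*}
There are sets $B,B'\subset\T$ of measure $\frac12$ and a time dependent vector field on $\T^2$, H\"older continuous of every exponent less than $1$, whose trajectories are unique and smooth, and whose flow consists of area preserving homeomorphisms and carries $\T\times B$ onto $B'\times\T$, up to a null set.
\end{Theorem*}

The difficulty lies with uniqueness. One could mix both sets of stripes until they converge weakly to the constant $\frac12$, and then run one mixing forward and the other backward, in the manner of Depauw \cite{DEP}. At the instant of complete mixing, however, there would be no homeomorphism, hence no foliation.

Instead, we move the two sets toward each other. Say that two functions \emph{agree at generation $j$} if they have equal integrals over each dyadic rectangle of area $2^{-j}$. In order to pass from generation $j$ to generation $j+1$, we sort the first set inside each such rectangle, that is, we push it to one end. We stop at the moment when each half of the rectangle holds the right amount. Sorting is done by turning rectangles of all smaller sizes, from the smallest upward. A turn at generation $i$ is allowed a relative error of order $i^{-2}$. Its velocity is then exponentially small in $i$, whereas its gradient is only polynomially large. This accounts for the H\"older exponents and for the smoothness of trajectories. Rearranging a set by dyadic cellular flows, and stopping them by continuity, are ideas from the theory of mixing; see in particular Yao and Zlato\v{s} \cite{YAO.ZLA}.

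The limit of such motions need not be injective. For this reason the two sets take turns. After the first one has been moved by a diffeomorphism $F$, we move the second one until they agree on rectangles much smaller than the modulus of injectivity of $F$. All later motions of the first set stay within these rectangles. This alternation follows the proof of the homeomorphic measures theorem by Oxtoby and Ulam \cite{OXT.ULA}.

One obstacle remains. Sorting is approximate, so it can reach only those amounts that are not extreme. The set at rest must therefore have density bounded away from $0$ and $1$ in every rectangle, however badly it has been distorted. We get around this by working with functions of one coordinate whose values are $\eta$ and $1-\eta$, rather than with sets. Before each turn we decrease $\eta$ for the function that is about to move. Lyapunov's convexity theorem lets us do so without changing any of the finitely many integrals already matched. The sets $B$ and $B'$ appear in the limit.

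Since every curve can be approximated by staircases, we obtain a little more than was announced (see \ref{thm.main}).

\begin{Theorem*}
For every $0<\theta<1$, each smooth pair \eqref{eq.model} is a limit, in the $C^\theta$ norm, of pairs of fields with volume preserving flows whose orbit foliations are absolutely continuous, accessible, and not ergodic.
\end{Theorem*}

This applies to $\gamma(u)=(\cos2\pi u,\sin2\pi u)$, for which the fields \eqref{eq.model} and their brackets span the tangent space at every point.

\section{Preliminaries}

\begin{Empty}
We let $\T=\R/\Z$. Lebesgue and Hausdorff measures are denoted by $\calL^n$ and $\calH^k$, and the area of a planar set $E$ is abbreviated $|E|$. We write $E\doteq E'$ if the symmetric difference $E\triangle E'$ is null. Smooth means $C^\infty$. The $C^\theta$ norm is the sum of the supremum norm and the H\"older seminorm of exponent $\theta$.
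\end{Empty}

\begin{Empty}[Foliations]\label{foliation}
A $d$-dimensional \emph{foliation with smooth leaves} of $\T^n$ is one covered by charts $\Psi:U\times Q\to\T^n$ of the following kind. The sets $U\subset\R^d$ and $Q\subset\R^{n-d}$ are open balls, and $\Psi$ is a homeomorphism onto an open set. Each $\Psi(\cdot,q)$ is a smooth immersion into a leaf. The derivatives of $\Psi(t,q)$ with respect to $t$, of all orders, are continuous in $(t,q)$.

We call the foliation \emph{absolutely continuous} if the conditional measures of $\calL^n$ on plaques are equivalent to $\calH^d$, and if the holonomies between $C^1$ transversals preserve $\calH^{n-d}$-null sets. We say that it has \emph{volume preserving charts} if the charts can be chosen to carry $\calL^d\otimes\calL^{n-d}$ to $\calL^n$.
\end{Empty}

\begin{Empty}\label{abs.cont}
\emph{A foliation with smooth leaves and volume preserving charts is absolutely continuous. Its holonomies between $C^1$ transversals have continuous, positive Jacobians.}
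\end{Empty}

\begin{proof}
The conditional measures are the images of $\calL^d$ under the immersions $\Psi(\cdot,q)$, which settles the first requirement.

Let $\Sigma$ be a $C^1$ transversal through $x_0=\Psi(t_0,q_0)$. Near $x_0$ we have $\Sigma=g^{-1}\{0\}$, where $g$ is a $C^1$ submersion into $\R^d$. Put $g_q(t)=g(\Psi(t,q))$ and $\Delta(\Psi(t,q))=|\det Dg_q(t)|$. Transversality means that $\Delta(x_0)>0$. We apply the inverse function theorem with the continuous parameter $q$. After shrinking $U$ and $Q$, each $g_q$ is a diffeomorphism of $U$ onto a set containing a fixed ball centered at $0$, and $g_q^{-1}(y)$ is continuous in $(y,q)$. In particular, $\sigma(q)=\Psi(g_q^{-1}(0),q)$ parametrizes $\Sigma$ near $x_0$.

Let $\vphi$ be continuous with compact support in the chart, and let $\veps>0$ be small. We integrate $\vphi\Delta$ over $\{|g|<\veps\}$, first along the plaques and then by the coarea formula \cite[3.2.12]{GMT}. This gives
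\begin{equation*}
\int_{|y|<\veps}dy\int_Q\vphi\big(\Psi(g_q^{-1}(y),q)\big)\,dq=\int_{|y|<\veps}dy\int_{g^{-1}\{y\}}\vphi\,\frac{\Delta}{Jg}\,d\calH^{n-d},
\end{equation*}
where $Jg=\sqrt{\det(Dg\,Dg^*)}$. Both inner integrals are continuous in $y$, so they coincide at $y=0$. Hence $\sigma$ carries $\calL^{n-d}$ to the measure with continuous positive density $\Delta/Jg$ with respect to $\calH^{n-d}$ on $\Sigma$. Locally, every holonomy is a finite composition of maps of the form $\sigma'\circ\sigma^{-1}$.
\end{proof}

\begin{Empty}[Incompressible fields]\label{fields}
A vector field $Y$ on $\T^n$ is called \emph{incompressible} if it is continuous, if exactly one maximal integral curve starts at each point, and if the resulting flow $(\zeta_t)_{t\in\R}$ preserves $\calL^n$. Uniqueness implies that $\zeta_t(x)$ is continuous in $(t,x)$ \cite[Chap.~V, Theorem~2.1]{HAR}. We apply the words accessible, ergodic, and essentially saturated to vector fields by referring to their orbits.
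\begin{enumerate}
\item[(1)] \emph{A Borel set $A$ is essentially saturated for $Y$ if and only if $\zeta_t(A)\doteq A$, for every $t$.}
\end{enumerate}
Necessity is clear. For sufficiency, note that the set of $x$ such that $\zeta_t(x)\in A$ for almost every $t$ is a union of orbits. By Fubini's theorem it differs from $A$ by a null set.
\begin{enumerate}
\item[(2)] \emph{In that case $\rmdiv(\ind_AY)=0$ in the sense of distributions.}
\end{enumerate}
Indeed, if $\vphi$ is smooth, then $\int_A\vphi\circ\zeta_t\,d\calL^n$ is independent of $t$. Differentiate at $t=0$.
\end{Empty}

\begin{Empty}[Lyapunov's convexity theorem]\label{lyapunov}
We use it in the following form \cite{LIN}. \emph{Given $\psi_1,\ldots,\psi_m\in L^1(\T)$ and a Borel function $\vartheta:\T\to[0,1]$, there is a Borel set $S\subset\T$ such that $\int_S\psi_k=\int_\T\vartheta\psi_k$, for $k=1,\ldots,m$.}
\end{Empty}

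\begin{Empty}[Turning a square]\label{quarter}
\emph{Let $\varrho(x,y)=(-y,x)$ and let $q\geq8$ be an even integer. There are a smooth divergence free field $w_q$, compactly supported in $(-1,1)^2$, and a $\varrho$-invariant set $D_q\subset[-1,1]^2$ with the following properties.
\begin{enumerate}
\item[(1)] $|D_q|\geq4(1-6/q)$, and the time one map of $w_q$ equals $\varrho$ on $D_q$.
\item[(2)] $\|D^kw_q\|_\infty\leq C_kq^{3k+2}$, for every $k\geq0$, where $C_k$ depends only on $k$.
\end{enumerate}}
\end{Empty}

\begin{proof}
Let $P(x,y)=x^q+y^q$, $h=P^{2/q}$, and $T=|\{h\leq1\}|$. The set $\{h\leq1\}$ lies in $[-1,1]^2$ and contains $[-2^{-1/q},2^{-1/q}]^2$. Thus, $4(1-2/q)\leq T\leq4$. Since $h$ is homogeneous of degree $2$, we have $|\{h\leq a\}|=aT$.

A trajectory of $(-\partial_yh,\partial_xh)$ runs counterclockwise along a curve $\{h=a\}$. Its radius vector sweeps area at the constant rate $\frac12(x\partial_xh+y\partial_yh)=a$. By $\varrho$-invariance, every right-angled sector of $\{h\leq a\}$ with vertex at the origin has area $aT/4$. The flow at time $T/4$ is therefore $\varrho$.

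Choose a smooth function $\chi$ supported in $[1/q,1-1/q]$, equal to $1$ on $[2/q,1-2/q]$, and such that $|\chi^{(k)}|\leq C_kq^k$. Define
\begin{equation*}
w_q=\frac T4\,(\chi\circ h)\,(-\partial_yh,\partial_xh)\quad\text{and}\quad D_q=\{2/q\leq h\leq1-2/q\}.
\end{equation*}
Then $w_q$ is divergence free and $|D_q|=T(1-4/q)$, whence (1).

For every multi-index $\alpha\neq0$ we have $|\partial^\alpha P|\leq q^{|\alpha|}h^{(q-|\alpha|)/2}$. A derivative of $h$ of order $k\geq1$ is a sum of at most $C_k$ terms
\begin{equation*}
\lambda\,P^{2/q-m}\,\partial^{\alpha_1}P\cdots\partial^{\alpha_m}P,
\end{equation*}
with $m\leq k$, $|\lambda|\leq m!$, and $|\alpha_1|+\cdots+|\alpha_m|=k$. On $\{1/q\leq h\leq1\}$, it is thus bounded by $C_kq^kh^{1-k/2}\leq C_kq^{2k}$. The derivatives of $\chi\circ h$ of order $k$ are then bounded by $C_kq^{3k}$, and (2) follows from Leibniz's rule.
\end{proof}

\section{Common setting}

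The notation of this section is in force through the proof of \ref{thm.planar}. Rectangles have sides parallel to the axes.

\begin{Empty}[Cells]\label{cells}
We define families $\calR_i$ of closed rectangles, the \emph{cells of generation $i$}, starting with $\calR_0=\{[0,1]^2\}$. The \emph{axis} of a cell $R\in\calR_i$ is horizontal if $i$ is even and vertical if $i$ is odd. Normalize the coordinate along this axis so that it ranges over $[0,1]$ on $R$, and let $R[a,b]$ be the part of $R$ where it lies in $[a,b]$. The family $\calR_{i+1}$ consists of the halves
\begin{equation*}
R^-=R[0,\tfrac12]\quad\text{and}\quad R^+=R[\tfrac12,1],\qquad R\in\calR_i.
\end{equation*}
We regard cells as subsets of $\T^2$. Put $\ell_i=2^{-i/2}$. The sides of a cell of generation $i$ have lengths between $\ell_i/\sqrt2$ and $\sqrt2\,\ell_i$, and its diameter is at most $2\ell_i$.

Two bounded Borel functions on $\T^2$ \emph{agree at generation $j$} if their integrals over each $R\in\calR_j$ are equal.
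\end{Empty}

\begin{Empty}[Turns]\label{turns}
Given a rectangle $S$, let $L_S:[-1,1]^2\to S$ be the affine bijection whose linear part is diagonal and positive. The maps $L_S\circ\varrho^m\circ L_S^{-1}$ are the two \emph{quarter turns} of $S$, for $m=\pm1$, and its \emph{half turn}, for $m=2$. They preserve area.

Let $w_{q,S}$ be the push-forward of $w_q$ by $L_S$. It is divergence free and supported in the interior of $S$. By \ref{quarter}(1), the time one map of $m\,w_{q,S}$ coincides with the corresponding turn outside a subset of $S$ of area at most $6|S|/q$.
\end{Empty}

\begin{Empty}[Moves and passes]\label{moves}
Let $i\geq8$. A \emph{move of level $i$} is a vector field on $\T^2$ of the form
\begin{equation*}
v=\sum_S\lambda_S\,w_{2i^2,S},\qquad|\lambda_S|\leq2.
\end{equation*}
Here, the rectangles $S$ have disjoint interiors, and each is contained in a cell of generation $i$ and has at least half its area. The sides of $S$ are then comparable to $\ell_i$, so that \ref{quarter}(2) yields
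\begin{equation}\label{eq.move}
\|D^kv\|_\infty\leq C_k\,i^{6k+4}\,\ell_i^{1-k},\qquad k\geq0.
\end{equation}

A \emph{pass of rank $j$} is a finite nonempty sequence $v_1,\ldots,v_m$ of moves of levels at least $j$, in which each level occurs at most twice. Its \emph{result} is $\phi_m\circ\cdots\circ\phi_1$, where $\phi_k$ is the time one map of $v_k$. The result is a smooth area preserving diffeomorphism that maps each cell of generation at most $j$ onto itself. If each $v_k$ is multiplied, on each cell of generation $j$, by a constant in $[0,1]$, then one obtains another pass of rank $j$.
\end{Empty}

\section{Sorting and matching}

\begin{Proposition}[Sorting]\label{sorting}
Let $j\geq8$ and let $E\subset\T^2$ be Borel measurable. There is a pass of rank $j$ whose result $\phi$ satisfies
\begin{equation*}
|\phi(E)\cap R^-|\geq\min\left\{|E\cap R|,\frac{|R|}2\right\}-\frac9j\,|R|,
\end{equation*}
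for every $R\in\calR_j$.
\end{Proposition}

\begin{proof}
Call a set \emph{sorted at generation $i$} if its trace on each $R\in\calR_i$ is, up to a null set, of the form $R[0,a]$. Choose $J>j$ and a union $E_J$ of cells of generation $J$ such that $|E\triangle E_J|\leq2^{-j}/j$. The set $E_J$ is sorted at generation $J$, with each $a$ equal to $0$ or $1$.

Let $j\leq i<J$ and assume that $E_{i+1}$ is sorted at generation $i+1$. Given $R\in\calR_i$, let $R^-[0,a^-]$ and $R^+[0,a^+]$ be the traces of $E_{i+1}$ on its halves. The axis of $R^\pm$ is perpendicular to that of $R$. Hence one of the two quarter turns of $R^-$, and one of the two quarter turns of $R^+$, bring these traces against the common side of $R^-$ and $R^+$. Their union becomes
\begin{equation*}
R\left[\frac{1-a^-}2,\frac{1+a^+}2\right].
\end{equation*}
The half turn of $R[0,(1+a^+)/2]$ takes this set to $R[0,(a^-+a^+)/2]$. Performing these two operations in every $R\in\calR_i$, we transform $E_{i+1}$ into a set $E_i$ sorted at generation $i$.

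Each of the three rectangles just turned has at least half the area of $R$. By \ref{turns}, each of the two operations therefore coincides with the time one map of a move of level $i$, except on a fraction at most $3/i^2$ of each cell of generation $i$. These moves, for $i=J-1,\ldots,j$, form a pass of rank $j$. Let $\phi$ be its result.

Now fix $R\in\calR_j$. If two area preserving bijections $\psi$ and $\psi'$ of $R$ coincide outside a set $Z$, then $\psi(Z)=\psi'(Z)$, and so
\begin{equation*}
|\psi(M)\triangle\psi'(M')|\leq|M\triangle M'|+|Z|,
\end{equation*}
for all Borel sets $M,M'\subset R$. Applying this to each move in succession, we find
\begin{equation*}
|(\phi(E)\triangle E_j)\cap R|\leq\Big(\frac1j+\sum_{i\geq j}\frac6{i^2}\Big)|R|\leq\frac8j\,|R|.
\end{equation*}
Since $E_j$ is sorted at generation $j$, we have $|E_j\cap R^-|=\min\{|E_j\cap R|,|R|/2\}$. Finally, $|E_j\cap R|=|E_J\cap R|\geq|E\cap R|-|R|/j$.
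\end{proof}

\begin{Proposition}[Matching]\label{matching}
Let $0<\eta\leq\frac14$ and $j\geq24/\eta$. Assume that
\begin{enumerate}
\item[(1)] $f:\T^2\to\{\eta/4,1-\eta/4\}$ and $g:\T^2\to[\eta,1-\eta]$ are Borel measurable;
\item[(2)] $f$ and $g$ agree at generation $j$.
\end{enumerate}
Then there is a pass of rank $j$, with result $\phi$, such that $f\circ\phi^{-1}$ and $g$ agree at generation $j+1$.
\end{Proposition}

\begin{proof}
Compose both functions with the affine map $y\mapsto(y-\eta/4)/(1-\eta/2)$. This affects neither (2) nor the conclusion. We may thus assume that $f=\ind_E$ and $3\eta/4\leq g\leq1-3\eta/4$. On any given cell of generation $j$, we may likewise replace $(f,g)$ with $(1-f,1-g)$, because a pass of rank $j$ preserves that cell. We may thus also assume that
\begin{equation}\label{eq.start}
|E\cap R^-|\leq\int_{R^-}g,\quad\text{for every }R\in\calR_j.
\end{equation}
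The bounds on $g$ and hypothesis (2) give
\begin{equation*}
\int_{R^-}g\leq\frac{|R|}2-\frac{3\eta}8|R|\quad\text{and}\quad\int_{R^-}g=|E\cap R|-\int_{R^+}g\leq|E\cap R|-\frac{3\eta}8|R|.
\end{equation*}

Let $v_1,\ldots,v_m$ be the pass associated with $E$ in \ref{sorting}. For $0\leq\tau\leq m$, put $\lambda_k(\tau)=\min\{1,\max\{0,\tau-k+1\}\}$, and let $\phi^\tau$ be the result of the pass $(\lambda_k(\tau)v_k)_k$. Fix $R\in\calR_j$. The function
\begin{equation*}
\tau\mapsto|\phi^\tau(E)\cap R^-|=\int_E\ind_{R^-}\circ\phi^\tau
\end{equation*}
is continuous, by dominated convergence, since the boundary of $R^-$ is null. At $\tau=0$ it is at most $\int_{R^-}g$, by \eqref{eq.start}. At $\tau=m$ it is at least $\int_{R^-}g$, by \ref{sorting} and because $9/j\leq3\eta/8$. It therefore equals $\int_{R^-}g$ at some $\tau_R$.

Multiply $v_k$ by $\lambda_k(\tau_R)$ on each $R\in\calR_j$. The result $\phi$ of this pass equals $\phi^{\tau_R}$ on $R$. Hence $f\circ\phi^{-1}$ and $g$ have equal integrals over $R^-$. They still have equal integrals over $R$, thus also over $R^+$.
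\end{proof}

\section{Back and forth}

\begin{Empty}[Two interlaced sequences]\label{induction}
Put $\eta_n=4^{-n-1}$. For $p=(p_1,p_2)\in\T^2$, put $\pi_n(p)=p_2$ if $n$ is even and $\pi_n(p)=p_1$ if $n$ is odd.

\emph{There are integers $j_1<j_2<\cdots$, Borel functions $\rho_n:\T\to\{\eta_n,1-\eta_n\}$ of integral $\frac12$, and smooth area preserving diffeomorphisms $F_n$ of $\T^2$, $n\geq0$, with $F_0=F_1=\mathrm{id}$, such that the following hold for every $n\geq1$.
\begin{enumerate}
\item[(1)] $j_n\geq24/\eta_n$, and the functions $f_{n-1}$ and $f_n$ agree at generation $j_n$, where $f_k=\rho_k\circ\pi_k\circ F_k^{-1}$.
\item[(2)] If $\rmdist(p,p')\geq1/n$, then $\rmdist(F_n(p),F_n(p'))>4\ell_{j_{n+1}}$.
\item[(3)] $\|\rho_{n+1}-\rho_{n-1}\|_{L^1}\leq2\eta_{n-1}$.
\item[(4)] $F_{n+1}\circ F_{n-1}^{-1}$ is the composition of the results of passes of ranks $j_n,\ldots,j_{n+1}-1$, one of each rank.
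\end{enumerate}}
\end{Empty}

\begin{proof}
Choose an even integer $j_1\geq24/\eta_1$. Choose $\rho_0$ and $\rho_1$ with the prescribed values and with average $\frac12$ on every dyadic interval of length $2^{-j_1/2}$. Then (1) holds for $n=1$.

Assume that $j_k$, $\rho_k$, and $F_k$ have been defined for $k\leq n$, and that (1) holds for $n$. Since $F_n$ is a homeomorphism of a compact space, we can choose $j_{n+1}>j_n$ so large that (2) holds and $j_{n+1}\geq24/\eta_{n+1}$.

We next define $\rho_{n+1}$. For $R\in\calR_{j_n}$ and $z\in\T$, let $\psi_R(z)$ be the length of the slice $F_{n-1}^{-1}(R)\cap\pi_{n-1}^{-1}\{z\}$. By Fubini's theorem,
\begin{equation}\label{eq.slices}
\int_R\rho\circ\pi_{n-1}\circ F_{n-1}^{-1}=\int_\T\rho\,\psi_R,
\end{equation}
for every bounded Borel function $\rho$. Apply \ref{lyapunov} with $\vartheta=(\rho_{n-1}-\eta_{n+1})/(1-2\eta_{n+1})$ to the functions $\psi_R$ and to the indicators of the two level sets of $\rho_{n-1}$. With the set $S$ so obtained, define
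\begin{equation*}
\rho_{n+1}=\eta_{n+1}+(1-2\eta_{n+1})\ind_S.
\end{equation*}
Then $\rho_{n+1}$ and $\rho_{n-1}$ have equal integrals against each of these finitely many functions. In particular, $\int\rho_{n+1}=\frac12$. On $\{\rho_{n-1}=\eta_{n-1}\}$, both functions are nonnegative and have average $\eta_{n-1}$. On the other level set, the same is true of $1-\rho_{n+1}$ and $1-\rho_{n-1}$. This proves (3).

By \eqref{eq.slices} and (1), the function $f=\rho_{n+1}\circ\pi_{n-1}\circ F_{n-1}^{-1}$ agrees with $f_n$ at generation $j_n$. Its values are $\eta_n/4$ and $1-\eta_n/4$. We may therefore apply \ref{matching}, with $\eta=\eta_n$ and $g=f_n$, successively for $j=j_n,\ldots,j_{n+1}-1$. Let $\phi$ be the composition of the results, and put $F_{n+1}=\phi\circ F_{n-1}$. Then (4) holds. Since $\pi_{n+1}=\pi_{n-1}$, we have $f_{n+1}=f\circ\phi^{-1}$, so (1) holds for $n+1$.
\end{proof}

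\begin{Proposition}\label{limit}
The sequences $(F_{2k})_k$ and $(F_{2k+1})_k$ converge uniformly to area preserving homeomorphisms $K$ and $H$ of $\T^2$. There are Borel sets $B,B'\subset\T$ of measure $\frac12$ such that
\begin{equation*}
K(\T\times B)\doteq H(B'\times\T).
\end{equation*}
\end{Proposition}

\begin{proof}
By \ref{induction}(4), the map $F_{n+2k}\circ F_n^{-1}$ is composed of results of passes of ranks at least $j_{n+1}$. It thus preserves each cell of generation $j_{n+1}$, and
\begin{equation*}
\rmdist(F_{n+2k}(p),F_n(p))\leq2\ell_{j_{n+1}},
\end{equation*}
for all $p$, $n$, and $k$. Consequently, both sequences converge uniformly.

Let $p\neq p'$ and choose an even $n$ with $\rmdist(p,p')\geq1/n$. By \ref{induction}(2),
\begin{equation*}
\rmdist(K(p),K(p'))\geq\rmdist(F_n(p),F_n(p'))-4\ell_{j_{n+1}}>0.
\end{equation*}
Thus, $K$ is injective. As a uniform limit of continuous area preserving surjections of a compact space, $K$ is continuous, area preserving, and surjective. It is therefore a homeomorphism. The same argument applies to $H$.

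By \ref{induction}(3), the sequences $(\rho_{2k})_k$ and $(\rho_{2k+1})_k$ converge in $L^1$. Since $\rho_n(1-\rho_n)\leq\eta_n$, their limits are the indicators of Borel sets $B$ and $B'$, of measure $\frac12$. Let $\vphi$ be continuous on $\T^2$. The integral
\begin{equation*}
\int\vphi f_n=\int(\vphi\circ F_n)(\rho_n\circ\pi_n)
\end{equation*}
tends to $\int_{K(\T\times B)}\vphi$ along even $n$, and to $\int_{H(B'\times\T)}\vphi$ along odd $n$. By \ref{induction}(1), $|\int\vphi(f_n-f_{n-1})|$ is at most the largest oscillation of $\vphi$ on a cell of generation $j_n$, which tends to $0$. The two limits are thus equal, for every $\vphi$.
\end{proof}

\section{Proof of the theorems}

\begin{Theorem}\label{thm.planar}
There are Borel sets $B,B'\subset\T$ of measure $\frac12$ and a map $V:\R\times\T^2\to\R^2$, vanishing for $t=0$ and for $|t|\geq\frac12$, with the following properties.
\begin{enumerate}
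\item[(1)] On $\{t\neq0\}$, the field $V$ is smooth and $\rmdiv_pV=0$.
\item[(2)] For every $r\geq0$, the map $V_r=(\partial_t+V\cdot\nabla_p)^rV$, extended by $0$ on $\{t=0\}$, is H\"older continuous of every exponent $\theta<1$.
\item[(3)] Exactly one maximal solution of $\dot p=V(t,p)$ passes through each point of $\R\times\T^2$, and it is smooth. The maps $\Phi_t:p(-1)\mapsto p(t)$ form an isotopy of area preserving homeomorphisms.
\item[(4)] $\Phi_1(\T\times B)\doteq B'\times\T$.
\end{enumerate}
\end{Theorem}

\begin{proof}
List as $v_1,v_2,\ldots$ the moves that lead from $F_0$ to $F_2$, from $F_2$ to $F_4$, and so on, in the order in which they are applied. Let $i_k$ be the level of $v_k$. A move of level $i$ belongs to a pass of rank at most $i$, and there is at most one pass of each rank. Each level $i$ therefore occurs at most $2i$ times, and
\begin{equation*}
\sum_ki_k^{-3}\leq\sum_{i\geq j_1}2i^{-2}<\frac12.
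\end{equation*}
Put $t_k=-\sum_{l\geq k}i_l^{-3}$, so that $t_k$ increases to $0$. Fix a smooth function $\beta\geq0$ of integral $1$, compactly supported in $(0,1)$. For $t<0$, define
\begin{equation*}
V^{\mathrm{even}}(t,p)=\sum_ki_k^3\,\beta\big(i_k^3(t-t_k)\big)\,v_k(p).
\end{equation*}
The flow of this field from $t_k$ to $t_{k+1}$ is the time one map of $v_k$. Hence its flow $K_t$ from time $-1$ to time $t$ passes through $F_0,F_2,F_4,\ldots$ at times tending to $0$. Define $V^{\mathrm{odd}}$ and its flow $H_t$ in the same way from $F_1,F_3,\ldots$. Finally, let
\begin{equation*}
V(t,p)=\begin{cases}V^{\mathrm{even}}(t,p)&\text{if }t<0,\\ 0&\text{if }t=0,\\ -V^{\mathrm{odd}}(-t,p)&\text{if }t>0.\end{cases}
\end{equation*}
Conclusion (1) is clear.

Say that a smooth function $U$ on $\{t\neq0\}$ is \emph{tame} if, for all $a$ and $\alpha$, there is a constant $C$ such that
\begin{equation*}
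|\partial_t^a\partial_p^\alpha U|\leq C\,i^C\,\ell_i^{1-|\alpha|}
\end{equation*}
on the time interval of every move, $i$ being the level of that move. By \eqref{eq.move}, $V$ is tame. By Leibniz's rule, if $U$ is tame, then so is $\partial_tU+V\cdot\nabla_pU$. Thus, each $V_r$ is tame.

Now, $V_r$ is a sum of smooth functions on $\R\times\T^2$ with disjoint supports, one for each move. A term of level $i$ is bounded by $Ci^C\ell_i$ and has Lipschitz constant at most $Ci^C$. Its H\"older seminorm of exponent $\theta$ is then at most $2Ci^C\ell_i^{1-\theta}$, which is bounded independently of $i$. When comparing the values of $V_r$ at two points, at most two terms contribute. This proves (2).

In particular, $V$ is bounded. It follows from \ref{limit} that $K_t\to K$ and $H_t\to H$ uniformly, as $t\to0^-$. By (1), every maximal solution satisfies
\begin{equation}\label{eq.solution}
p(t)=K_t(p(-1))\text{ for }t<0\quad\text{and}\quad p(t)=H_{-t}(p(1))\text{ for }t>0.
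\end{equation}
Its continuity at $t=0$ means that
\begin{equation}\label{eq.junction}
K(p(-1))=p(0)=H(p(1)).
\end{equation}
Conversely, consider a curve satisfying \eqref{eq.solution} and \eqref{eq.junction}. It is continuous. For $t\neq0$ its derivative of order $r+1$ is $V_r(t,p(t))$, which tends to $0$ with $t$. The curve is therefore smooth, and it is a solution. Since $K$ and $H$ are bijective, exactly one such curve passes through each point. Furthermore,
\begin{equation*}
\Phi_t=K_t\text{ for }t<0,\qquad\Phi_0=K,\qquad\Phi_t=H_{-t}\circ H^{-1}\circ K\text{ for }t>0.
\end{equation*}
This proves (3). As $\Phi_1=H^{-1}\circ K$, conclusion (4) follows from \ref{limit}.
\end{proof}

\begin{Theorem}\label{thm.main}
Let $c\geq2$, $0<\theta<1$, $\veps>0$, and let $\gamma_0:\T\to\R^c$ be smooth. Write $(s,u,p)$ for a point of $\T\times\T\times\T^c$. There are everywhere independent, incompressible fields $X$ and $Y$ on this torus with the following properties.
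\begin{enumerate}
\item[(1)] $X$ is smooth. $Y$ is smooth outside finitely many hypersurfaces $\{u=\mathrm{const}\}$ and H\"older continuous of every exponent less than $1$.
\item[(2)] Both orbit foliations have smooth leaves and volume preserving charts.
\item[(3)] Any two points are joined by a path made of at most $6c+4$ arcs of orbits of $X$ and $Y$.
\item[(4)] Some Borel set $A$ of measure $\frac12$ is essentially saturated for $X$ and for $Y$.
\item[(5)] $\|X-\partial_s-\gamma_0(u)\cdot\partial_p\|_{C^\theta}<\veps$ and $\|Y-\partial_u\|_{C^\theta}<\veps$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We denote by $\bar p$ the first two coordinates of a point $p$ of $\T^c$ or $\R^c$, and by $e_1,\ldots,e_c$ the canonical basis.

\smallskip
\textsc{The field $X$.} Let $M$ be a large integer. For $m\in\Z/M\Z$, choose $y_m\in\Q^c$ within distance $1/M$ of $\gamma_0(m/M)$, so that $y_m$ and $y_{m+1}$ differ in every coordinate. Divide $[m/M,(m+1)/M]$ into $2c$ equal intervals, called alternately \emph{landings} and \emph{steps}. The $k$-th of these steps is said to have \emph{direction $k$}.

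Define a smooth curve $\gamma:\T\to\R^c$ with $\gamma(m/M)=y_m$ as follows. It is constant on landings. On a step of direction $k$, only its $k$-th coordinate varies; this coordinate passes from that of $y_m$ to that of $y_{m+1}$, following a rescaled copy of a fixed smooth monotone profile that is constant near its ends. The Lipschitz constant of $\gamma$ is bounded independently of $M$, and $\|\gamma-\gamma_0\|_\infty=O(1/M)$. Hence $\|\gamma-\gamma_0\|_{C^\theta}=O(M^{\theta-1})$. We fix $M$ so that this norm is less than $\veps$, and we define
\begin{equation*}
X=\partial_s+\gamma(u)\cdot\partial_p.
\end{equation*}

\smallskip
\textsc{The field $Y$.} Let $N$ be a large integer such that every $y_m$ belongs to $N^{-1}\Z^c$. With the notation of \ref{thm.planar}, define, for $z\in\T^2$,
\begin{equation*}
V^N(t,z)=N^{-1}V(t,Nz),\qquad A_1=\{z:Nz_2\in B\},\qquad A_2=\{z:Nz_1\in B'\}.
\end{equation*}
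The solutions of $\dot z=V^N(t,z)$ are the lifts, under the covering $z\mapsto Nz$, of the solutions in \ref{thm.planar}(3). They are thus unique and smooth. They define an isotopy $\Phi^N_t$ of area preserving homeomorphisms, the lift of $\Phi_t$. Each $\Phi^N_t$ commutes with the translations by $N^{-1}\Z^2$, and
\begin{equation}\label{eq.switch}
\Phi^N_1(A_1)\doteq A_2.
\end{equation}

Let $\tau:\T\to[-1,1]$ be the continuous function that equals $1$ on the steps of direction $2$, is affine on the landings adjacent to these steps, and equals $-1$ elsewhere. On the landings just mentioned, define
\begin{equation*}
Y=\partial_u+\tau'(u)\,V^N\big(\tau(u),\bar p-s\bar\gamma(u)\big)\cdot\partial_{\bar p}.
\end{equation*}
Everywhere else, define $Y=\partial_u$. This is independent of the representative of $s\in\R/\Z$, because $\bar\gamma\in N^{-1}\Z^2$ on landings. The second term vanishes near the ends of each landing.

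Conclusion (1) follows from \ref{thm.planar}(1) and (2). Also, $\|Y-\partial_u\|_{C^\theta}=O(N^{\theta-1})$ as $N\to\infty$, the curve $\gamma$ being fixed. We fix $N$ so that (5) holds.

Along an integral curve of $Y$, the coordinate $u$ is the time, and $s,p_3,\ldots,p_c$ are constant. On a landing, $\bar p(u)=s\bar\gamma(u)+\Phi^N_{\tau(u)}(z)$ for a constant $z$. On a step, $\bar p$ is constant. Thus, integral curves are unique, and the flow $(\zeta_t)_t$ of $Y$ maps the fiber over $(s,u)$ onto the fiber over $(s,u+t)$ by a measure preserving homeomorphism. By Fubini's theorem, $Y$ is incompressible, and the maps
\begin{equation*}
(t,s,p)\mapsto\zeta_t(s,u_0,p),\qquad u_0\in\T,
\end{equation*}
restrict to volume preserving charts. Their derivatives with respect to $t$, of all orders, are continuous, by \ref{thm.planar}(2). The smooth field $X$ is treated in the same way, with $s$ as the time. This proves (2).

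\smallskip
\textsc{Proof of (3).} Let $u$ belong to a step of direction $k$, and choose $u'$ in the same step with $\gamma(u')\neq\gamma(u)$. Starting from $(0,u,p)$, follow $X$ for a time $\sigma$, then $Y$ to $u'$, then $X$ for the time $-\sigma$, and then $Y$ back to $u$. Since $Y=\partial_u$ over the step, we arrive at
\begin{equation*}
\big(0,u,p+\sigma(\gamma(u)-\gamma(u'))\big).
\end{equation*}
Four arcs thus realize any translation along $e_k$ in the fiber over $(0,u)$.

Fix $u_0$ in a step of direction $1$. Every point is joined to the fiber over $(0,u_0)$ by two arcs. It remains to join two points $p$ and $p'$ of this fiber by at most $6c$ arcs.

Follow $Y$ to the next step, which has direction $2$, translate along $e_2$, and return along $Y$. These six arcs allow $\bar p$ to move anywhere on the closed curve
\begin{equation*}
\sigma\mapsto(\Phi^N_1)^{-1}\big(\Phi^N_1(\bar p)+\sigma e_2\big),\qquad\sigma\in\T.
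\end{equation*}
As $\Phi^N_1$ is isotopic to the identity, the second coordinate of this curve has degree one. It therefore takes the value $p_2'$. We then correct the first coordinate by a translation along $e_1$. For $k\geq3$, we correct the $k$-th coordinate by going along $Y$ to a step of direction $k$, translating, and returning. This changes no other coordinate, because the flow of $Y$ commutes with translations along $e_k$.

\smallskip
\textsc{Proof of (4).} Let $E_u=A_2$ if $u$ belongs to a step of direction $2$, and let $E_u=\Phi^N_{\tau(u)}(A_1)$ otherwise. Define
\begin{equation*}
A=\{(s,u,p):\bar p-s\bar\gamma(u)\in E_u\}.
\end{equation*}
This is well defined, because $E_u+\bar\gamma(u)=E_u$. Indeed, each $E_u$ is invariant under $N^{-1}\Z^2$. The vector $\bar\gamma(u)$ belongs to this lattice, except on a step of direction $k\in\{1,2\}$. There it belongs to $N^{-1}\Z^2+\R e_k$, and $E_u=A_k$ is invariant under $\R e_k$.

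The set $A$ is Borel measurable, has measure $\frac12$, and is invariant under the flow of $X$. Its trace on the fiber over $(s,u)$ is
\begin{equation*}
A_{s,u}=(E_u+s\bar\gamma(u))\times\T^{c-2}.
\end{equation*}
Within a step, $A_{s,u}$ does not depend on $u$, and $Y=\partial_u$. Within a landing, the flow of $Y$ carries these traces onto each other, by definition of $E_u$. At the ends of the steps of direction $2$ it does so up to a null set, by \eqref{eq.switch}. Thus, $\zeta_t$ maps $A_{s,u}$ onto $A_{s,u+t}$ up to a null set, for all $s$, $u$, and $t$. By Fubini's theorem, $\zeta_t(A)\doteq A$, and we conclude with \ref{fields}(1).
\end{proof}

\begin{Corollary}
Let $d_1,d_2\geq1$ and $c\geq2$. There are foliations $\calF$ and $\calG$ of $\T^{d_1+d_2+c}$, of dimensions $d_1$ and $d_2$ and with independent tangent fields, such that the following hold.
\begin{enumerate}
\item[(1)] $\calF$ is smooth. $\calG$ has smooth leaves, and its tangent field is H\"older continuous of every exponent less than $1$.
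\item[(2)] Both foliations are absolutely continuous, and their holonomies have continuous, positive Jacobians.
\item[(3)] The pair $(\calF,\calG)$ is accessible and is not ergodic.
\end{enumerate}
\end{Corollary}

\begin{proof}
Take $X$, $Y$, and $A$ from \ref{thm.main}. On $\T^{d_1-1}\times\T^{d_2-1}\times\T^{2+c}$, let the leaves of $\calF$ be the products of $\T^{d_1-1}$, a point, and an orbit of $X$. Let the leaves of $\calG$ be the products of a point, $\T^{d_2-1}$, and an orbit of $Y$. Both foliations have volume preserving charts, so \ref{abs.cont} applies. The pair is accessible, by \ref{thm.main}(3). The set $\T^{d_1-1}\times\T^{d_2-1}\times A$ is essentially saturated for both.
\end{proof}

\begin{Remark}
In view of \ref{fields}(2), the system $\rmdiv(fX)=\rmdiv(fY)=0$ has the nonconstant bounded solution $f=\ind_A$, although $X$ and $Y$ are divergence free and steer any point to any other.
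\end{Remark}

We end by showing that the regularity and the dimension in \ref{thm.main} are optimal. The first case below is the classical density point argument.

\begin{Theorem}
Let $X$ and $Y$ be an accessible pair of everywhere independent, incompressible fields on $\T^n$. The pair is ergodic in each of the following cases.
\begin{enumerate}
\item[(1)] $X$ and $Y$ are Lipschitzian.
\item[(2)] $n=3$ and $X$ is smooth.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $A$ be a Borel set that is essentially saturated for both fields.

(1) The two flows consist of bi-Lipschitzian homeomorphisms that preserve $A$ up to null sets. They therefore preserve the set of Lebesgue density points of $A$. By accessibility, this set is empty or equals $\T^n$.

(2) Let $\Omega$ be the set of points near which $\ind_A$ is almost everywhere constant. It is invariant under both flows. If $\Omega\neq\emptyset$, then $\Omega=\T^3$ by accessibility, and $A$ is null or conull by connectedness. We assume that $\Omega=\emptyset$ and seek a contradiction.

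Since $X$ is smooth, nonvanishing, and divergence free, $\T^3$ is covered by smooth coordinate boxes $I\times D\subset\R\times\R^2$, with coordinates $(x,z)$, in which $X=\partial_x$ and the volume is Lebesgue measure. In such a box, $\ind_A(x,z)=f(z)$ almost everywhere, and $Y=(a,b)$, where $b$ takes its values in $\R^2\setminus\{0\}$. Given a smooth probability density $\vphi$ compactly supported in $I$, define the continuous functions
\begin{equation*}
b_\vphi(z)=\int_Ib(x,z)\vphi(x)\,dx\quad\text{and}\quad a_\vphi(z)=\int_Ia(x,z)\vphi'(x)\,dx.
\end{equation*}
From \ref{fields}(2), applied to $\T^3$ and to $A$, we obtain
\begin{equation}\label{eq.averaged}
\rmdiv b_\vphi=a_\vphi\quad\text{and}\quad\rmdiv(fb_\vphi)=fa_\vphi.
\end{equation}

\smallskip
\textsc{Claim \#1.} \emph{The direction of $b(x,z)$ does not depend on $x$.}

Otherwise there are $z_0$, $\vphi_1$, and $\vphi_2$ such that $b_{\vphi_1}(z_0)$ and $b_{\vphi_2}(z_0)$ are linearly independent. As $\Omega=\emptyset$, both $\{f=0\}$ and $\{f=1\}$ have density points arbitrarily close to $z_0$. By sliding a small disk from one to the other, we find $z_k\to z_0$ and $r_k\to0^+$ such that $f_k(z)=f(z_k+r_kz)$ has average $\frac12$ on the unit disk $D_1$. For $\vphi\in\{\vphi_1,\vphi_2\}$, \eqref{eq.averaged} yields
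\begin{equation*}
b_\vphi(z_0)\cdot\nabla f_k=\rmdiv\Big(f_k\big(b_\vphi(z_0)-b_\vphi(z_k+r_k\,\cdot)\big)\Big)+r_kf_k\,a_\vphi(z_k+r_k\,\cdot).
\end{equation*}
Hence $\nabla f_k\to0$ in $H^{-1}(D_1)$. The inequality of Ne\v{c}as \cite[Chap.~I, Proposition~1.2]{TEM} states that $\|g\|_{L^2(D_1)}\leq C\|\nabla g\|_{H^{-1}(D_1)}$ whenever $g\in L^2(D_1)$ has average zero. Thus, $f_k\to\frac12$ in $L^2(D_1)$. This is absurd, since $f_k$ takes only the values $0$ and $1$.

\smallskip
Fix $\vphi$. By \textsc{Claim \#1}, $b(x,z)$ is a positive multiple of $b_\vphi(z)\neq0$.

\smallskip
\textsc{Claim \#2.} \emph{The integral curves of $b_\vphi$ are unique.}

Near a given point, taken as the origin, rotate the axes so that the first component $\lambda$ of $b_\vphi$ is positive. Two integral curves through the origin are then graphs of solutions of one scalar differential equation. Let $g_1\leq g_2$ be the minimum and the maximum of these solutions; they are solutions too. Put $\Lambda(t)=\int_{g_1(t)}^{g_2(t)}\lambda(t,y)\,dy$. The divergence theorem applies to $b_\vphi$, by \eqref{eq.averaged} and mollification. Since no flux crosses the two graphs, it gives
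\begin{equation*}
0\leq\Lambda(t)=\int_0^t\int_{g_1(t')}^{g_2(t')}a_\vphi(t',y)\,dy\,dt'\leq C\left|\int_0^t\Lambda(t')\,dt'\right|,
\end{equation*}
for small $|t|$. By Gronwall's lemma, $\Lambda=0$, so that $g_1=g_2$.

\smallskip
The products of $I$ with the integral curves of $b_\vphi$ therefore foliate the box by $C^1$ surfaces. Every arc of an orbit of $X$ or $Y$ that lies in the box lies in one of them. Near any of its points, such a surface consists of the points reached by a short arc of $Y$ followed by a short arc of $X$. Its germ is thus independent of the box, and these surfaces are the plaques of a codimension one foliation of $\T^3$. The points accessible from a given point all lie in one leaf. A leaf is a countable union of plaques, hence a null set. This contradicts accessibility.
\end{proof}

\end{document}
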